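\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Dem}{\mathfrak{D}}
\newcommand{\key}{\kappa}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\SSKD}{\mathrm{SSKD}}
\newcommand{\park}{\mathbin{\triangleleft}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\begin{document}

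\title{Key maps and Demazure crystals for specialized nonsymmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, elementary proof of the theorem of Assaf and Gonz\'alez that semistandard key tabloids form a disjoint union of Demazure crystals, and of their formula for the Demazure expansion of nonsymmetric Macdonald polynomials at $t=0$. The main step shows that if a map on a connected crystal changes along strings as the right key does, then its Bruhat sublevel sets are Demazure crystals. Key tabloids of a given shape form a sublevel set of one such map, the Ferrari--Martin type. The proof also gives a closed formula for the Demazure character of each component.
\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%

The \newword{nonsymmetric Macdonald polynomials} $E_b(X_n;q,t)$ of Opdam \cite{Opd95}, Macdonald \cite{Mac96} and Cherednik \cite{Che95} are polynomials in $X_n=x_1,\ldots,x_n$ indexed by weak compositions $b$. Sanderson \cite{San00} and Ion \cite{Ion03} identified their specializations at $t=0$ with affine Demazure characters. By the formula of Haglund, Haiman and Loehr \cite{HHL08}, $E_b(X_n;q,0)$ is also the generating polynomial of the set $\SSKD(b)$ of \newword{semistandard key tabloids}, graded by the major index. Assaf \cite{Ass18} proved, using weak dual equivalence, that the coefficients in the expansion
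\[ E_b(X_n;q,0)=\sum_a K_{a,b}(q)\,\key_a(X_n) \]
into finite \newword{Demazure characters} lie in $\mathbb{N}[q]$.

Assaf and Gonz\'alez \cite{AG21} explained this positivity with crystals. They defined raising operators on $\SSKD(b)$, and an algorithm $Z$ that descends from the highest weight element of a Demazure crystal. Their main theorem is the following.

\begin{theorem*}[\cite{AG21}]
  The raising operators are well defined on $\SSKD(b)$ and preserve $\maj$. Every connected component of the resulting graph is isomorphic to a Demazure crystal, and
  \[ K_{a,b}(q)=\sum_{\substack{T\in\SSKD(b)\ \text{highest weight}\\ \wt(Z(T))=a}} q^{\maj(T)} . \]
\end{theorem*}

Their proof characterizes Demazure crystals by six axioms, embeds tabloids into Young tableaux by rectifying Kohnert diagrams, and verifies the axioms case by case. They later gave a cleaner characterization \cite{AG25}, which still asks one to check that the extremal weights of the subset have a unique Bruhat maximum. Blasiak, Morse and Pun \cite{BMP} obtained a different positive formula for $K_{a,b}(q)$, as a special case of a much more general result. Their route passes through affine Demazure crystals and the combinatorial excellent filtration theorem \cite{Jos03,LLM02}.
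\smallskip

In this paper, we prove the whole of the theorem above without axioms for Demazure subsets, rectification, affine crystals or excellent filtrations. We use only the Haglund--Haiman--Loehr formula, the character formula for Demazure crystals, and textbook facts about $\mathfrak{gl}_n$-crystals and Bruhat order.

Let $\sigma_i$ put the $i$th and $(i+1)$st parts of a composition in decreasing order. We call a map $\theta$ from a crystal to compositions a \newword{key map} if, on each $i$-string, it is constant away from the head, and its value at the head is $\sigma_i$ of its value at any element. Our main tool is Theorem~\ref{thm:criterion}:

\begin{theorem*}
  If $\theta$ is a key map on a connected normal $\mathfrak{gl}_n$-crystal, then every nonempty set $\{x \mid \theta(x)\le b\}$ is a Demazure crystal.
\end{theorem*}

The idea is to start from the \emph{lowest} weight element $z$ of the ambient crystal, even though $z$ usually lies outside the set in question. The string rule determines $\theta(e_i(x))$ from $\theta(x)$. Hence $\theta(x)$ arises from $\theta(z)$ by a word in the $\sigma_i$ that does not depend on $\theta$, and we can compare $\theta$ with the usual key.

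To apply this, we forget everything about a tabloid except the set of entries in each column. The result is a multiline queue, which has a \newword{type} in the sense of Ferrari and Martin \cite{FM07}. The type is a key map, and in Proposition~\ref{prop:operators} and Theorem~\ref{thm:image} we prove:

\begin{theorem*}
  Taking column sets intertwines the raising operators, and is a bijection from $\SSKD(b)$ to the multiline queues of type at most $b$ in Bruhat order.
\end{theorem*}

The Demazure property follows at once. We also obtain a closed formula for $\wt(Z(T))$ in Corollary~\ref{cor:formula}.
\smallskip

Several ingredients have precedents. For the right key of Lascoux and Sch\"utzenberger \cite{LS90}, the string rule goes back to Littelmann \cite{Lit94}; see also Hersh and Lenart \cite{HL}. Brubaker, Buciumas, Bump and Gustafsson \cite{BBBG} compute keys by $0$-Hecke products along crystal paths. The effect of crystal operators on the type was studied by Mandelshtam, Niergarth and Singh \cite{MNS26} and by Mandelshtam and Valencia-Porras \cite{MV26}, so we claim no novelty for Propositions~\ref{prop:type} and~\ref{prop:standard}, although we prove both. The closest earlier result to Theorem~\ref{thm:criterion} is in \cite{MNS26}: the type is constant on each Demazure atom of each component. That gives positivity in atoms, but does not by itself assemble the atoms into a single Demazure crystal. Theorem~\ref{thm:image} is a tabloid counterpart of the formula of Lenart, Naito, Sagaki, Schilling and Shimozono \cite{LNSSS} for $E_b(X_n;q,0)$ in terms of initial directions; compare Spellman and Lenart \cite{SL25}. Its proof follows the recurrence of Knop \cite{Kno97} and Sahi \cite{Sah96}, as do the crystal constructions in \cite{AG21b,BMP}.

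%
\section{Macdonald polynomials}
%

Fix $n$, and write $[k]=\{1,\ldots,k\}$. In \S\ref{sec:bruhat}, we prove two lemmas on sorting compositions. In \S\ref{sec:SSKD}, we recall the tabloid formula for $E_b(X_n;q,0)$, in coordinates that merge its two kinds of attacking pairs and its two kinds of triples.

\subsection{Weak compositions}
\label{sec:bruhat}

A \newword{composition} is an element $a\in\mathbb{N}^n$. The group $\mathcal{S}_n$ acts by $(w\cdot a)_{w(r)}=a_r$, and $\sort(a)$ is the partition in the orbit of $a$. We identify a subset of $[n]$ with its indicator vector. The \newword{columns} of $a$ are the nested sets $a^{(j)}=\{r\mid a_r\ge j\}$ for $j\geq 1$.

For subsets of equal size, write $S\le S'$ if $|S\cap[t]|\ge|S'\cap[t]|$ for all $t$. Equivalently, for all $h$, the $h$th smallest element of $S$ is at most that of $S'$. The \newword{Bruhat order} on an orbit of compositions is given by $a\le b$ if $a^{(j)}\le b^{(j)}$ for all $j$. The partition is its least element, and $a\le b$ implies that $a$ is lexicographically greater than or equal to $b$.

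The \newword{sorting operators} $\sigma_i$ and $\tau_i$ put the parts $a_i,a_{i+1}$ in decreasing and increasing order, respectively. They act column by column, and $\sigma_ia\le\tau_ia$ are the compositions $a$ and $s_i\cdot a$ in some order. For a word $\bd=(d_1,\ldots,d_l)$, we write $\sigma_{\bd}=\sigma_{d_1}\cdots\sigma_{d_l}$, and likewise for other operators.

\begin{lemma}\label{lem:lift}
  We have $\sigma_ia\le b$ if and only if $a\le\tau_ib$. In particular, $\sigma_i$ preserves Bruhat order.
\end{lemma}

\begin{proof}
  It suffices to treat subsets $S,S'$. Both $\sigma_iS\le S'$ and $S\le\tau_iS'$ require $|S\cap[t]|\ge|S'\cap[t]|$ for $t\ne i$. Given these inequalities, the condition at $t=i$ holds in both cases, since
  \begin{align*}
    |\sigma_iS\cap[i]| &= \min\big(|S\cap[i-1]|+1,\ |S\cap[i+1]|\big)\ \ge\ |S'\cap[i]|,\\
    |\tau_iS'\cap[i]| &= \max\big(|S'\cap[i-1]|,\ |S'\cap[i+1]|-1\big)\ \le\ |S\cap[i]| .
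  \end{align*}
  Finally, if $a\le b$, then $a\le\tau_ib=\tau_i\sigma_ib$, and so $\sigma_ia\le\sigma_ib$.
\end{proof}

We use three standard facts about Bruhat order on $\mathcal{S}_n$ \cite{BB05}(Theorem~2.2.2, Proposition~2.4.4, Theorem~2.6.3). The products of the subwords of a word form a lower order ideal. The shortest element of a coset of a parabolic subgroup is its least element. Lastly, the \newword{tableau criterion} says that $v\le u$ if and only if $v([k])\le u([k])$ for all $k$, and that it suffices to check those $k$ with $v(k)>v(k+1)$.

\begin{lemma}\label{lem:sort}
  Let $\alpha$ be a composition, and let $v$ be the shortest permutation with $v\cdot\alpha=\sort(\alpha)$. Let $\gamma$ be a weakly increasing composition such that $\gamma_k<\gamma_{k+1}$ whenever $\alpha_k<\alpha_{k+1}$. Then, for every word $\bd$,
  \[ \sigma_{\bd}\,\alpha=\sort(\alpha)\quad\Longleftrightarrow\quad\sigma_{\bd}\,\gamma\le v\cdot\gamma . \]
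\end{lemma}

\begin{proof}
  Let $U\subseteq\mathcal{S}_n$ be the ideal of products of subwords of $\bd$. Since $\sigma_i$ preserves order and $\sigma_ia=\min(a,s_i\cdot a)$, induction on the length of $\bd$ shows that $\sigma_{\bd}\,a$ is the least element of $U\cdot a$, for any $a$. We claim that both conditions are equivalent to $v\in U$.

  The first holds if and only if $U$ meets $\{u\mid u\cdot\alpha=\sort(\alpha)\}$. This is a parabolic coset with least element $v$.

  The second holds if and only if $u\cdot\gamma\le v\cdot\gamma$ for some $u\in U$. The columns of $u\cdot\gamma$ other than $\varnothing$ and $[n]$ are the complements of the sets $u([k])$ with $\gamma_k<\gamma_{k+1}$. Thus $u\cdot\gamma\le v\cdot\gamma$ means that $v([k])\le u([k])$ for these $k$. They include all descents of $v$, because $v(k)>v(k+1)$ exactly when $\alpha_k<\alpha_{k+1}$. By the tableau criterion, $u\cdot\gamma\le v\cdot\gamma$ if and only if $v\le u$.
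\end{proof}

\subsection{Semistandard key tabloids}
\label{sec:SSKD}

The \newword{diagram} of $b$ has a cell $(r,c)$ in row $r$ and column $c$ for each $r\in[n]$ and $0\le c\le b_r$, with row $1$ at the bottom. Column $0$ is the \newword{basement}, which is implicit in \cite{AG21} and explicit in \cite{HHL08,AG21b}. We identify the cell $(r,c)$ with the integer
\[ p=r+nc, \qquad\text{and set}\qquad \leg(p)=b_r-c . \]
Thus cells are ordered up the columns from left to right, and $p+n$ is the right neighbor of $p$. A \newword{filling} $T$ assigns to each cell an entry in $[n]$, with $T(r,0)=r$.

Two cells $p<p'$ \newword{attack} each other if $p'<p+n$. A \newword{triple} consists of three cells $p<p'<p+n$ with $\leg(p')<\leg(p)$. It is a \newword{co-inversion} if $T(p),T(p'),T(p+n)$ is a cyclic rotation of a strictly decreasing sequence. These are the usual notions. Indeed, either $p'$ lies above $p$ in a strictly shorter row (Type~I), or it lies below $p+n$ in a weakly shorter row (Type~II).

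\begin{definition}
  A \newword{semistandard key tabloid} is a filling that has distinct entries in attacking cells and has no co-inversions. We write $\SSKD(b)$ for the set of those of shape $b$.
\end{definition}

The \newword{weight} $\wt(T)$ records the multiplicities of the entries outside the basement. The \newword{major index} $\maj(T)$ is the sum of $\leg(p)$ over all cells $p$ with $T(p)<T(p+n)$. Setting $t=0$ in the formula of Haglund, Haiman and Loehr gives the following.

\begin{theorem}[\cite{HHL08}]\label{thm:HHL}
  We have $E_b(X_n;q,0)=\sum_{T\in\SSKD(b)}q^{\maj(T)}X_n^{\wt(T)}$.
\end{theorem}

The conditions that involve the basement amount to
\begin{equation}\label{e:basement}
  T(r,1)\le r,\qquad\text{and}\qquad T(r',1)<T(r,1)\ \text{ whenever } r'<r \text{ and } 0<b_{r'}\le b_r .
\end{equation}
The first is the attacking condition. Given it, a triple with two basement cells is never a co-inversion, and the triples with one basement cell give the second.

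%
\section{Crystals for the general linear group}
%

In \S\ref{sec:normal}, we recall normal crystals, realized on sequences of sets. In \S\ref{sec:dem}, we recall Demazure crystals. See \cite{BS17} for details.

\subsection{Normal crystals}
\label{sec:normal}

For $n\ge\mu_1\ge\cdots\ge\mu_m>0$, let $\B^{\mu}$ be the set of sequences $C=(C_1,\ldots,C_m)$ of subsets of $[n]$ with $|C_j|=\mu_j$. These sequences are also called \newword{multiline queues}. The weight of $C$ is the sum of the indicator vectors of the $C_j$.

Fix $1\le i<n$. From left to right, write an opening bracket for each $C_j$ that contains $i$ but not $i+1$, and a closing bracket for each that contains $i+1$ but not $i$. Match brackets as usual, so that the unmatched closing brackets precede the unmatched opening ones. The \newword{raising operator} $e_i$ changes $i+1$ to $i$ at the last unmatched closing bracket. The \newword{lowering operator} $f_i$ changes $i$ to $i+1$ at the first unmatched opening bracket. Each gives $0$ if there is no such bracket, and neither alters the matched pairs. An \newword{$i$-string} is a maximal sequence $x_0,\ldots,x_l$ with $f_i(x_{h-1})=x_h$, and $x_0$ is its \newword{head}.

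This is the tensor product of the crystals of the exterior powers $\bigwedge^{\mu_j}\mathbb{C}^n$, so the following hold \cite{KN94,BS17}. Each connected component has a unique \newword{highest weight element}, killed by all $e_i$, and a unique \newword{lowest weight element}, killed by all $f_i$. The weight $\nu$ of the former is a partition that determines the component up to isomorphism. We denote this \newword{connected normal crystal} by $\B(\nu)$ and its highest weight element by $u_\nu$.

\subsection{Demazure crystals}
\label{sec:dem}

For a subset $X$ of a normal crystal, set
\[ \Dem_iX=\{x\mid e_i^k(x)\in X\text{ for some }k\ge0\} . \]
Let $\nu=\sort(a)$, and let $\bw$ be a reduced word for the shortest permutation taking $\nu$ to $a$, so that $\tau_{\bw}\nu=a$. The \newword{Demazure crystal} indexed by $a$ is $\B_a=\Dem_{\bw}\{u_\nu\}\subseteq\B(\nu)$, with the induced edges.

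\begin{theorem}[\cite{Kas93,Lit95}]\label{thm:Kas}
  The set $\B_a$ does not depend on $\bw$, and $\sum_{x\in\B_a}X_n^{\wt(x)}=\key_a(X_n)$.
\end{theorem}

%
\section{A criterion for Demazure crystals}
%

In \S\ref{sec:key}, we define key maps. In \S\ref{sec:park}, we construct one by parking cars on a circle. In \S\ref{sec:sublevel}, we show that sublevel sets of key maps are Demazure crystals.

\subsection{Key maps}
\label{sec:key}

The following is the only local condition that we will need to check.

\begin{definition}\label{def:key}
  A map $\theta$ from $\B^\mu$ or $\B(\nu)$ to compositions is a \newword{key map} if, for every $i$ and every $i$-string $x_0,\ldots,x_l$,
  \[ \theta(x_1)=\cdots=\theta(x_l)\qquad\text{and}\qquad\theta(x_0)=\sigma_i\theta(x_h)\ \text{ for } 0\le h\le l . \]
\end{definition}

In particular, $\theta(e_i(x))\le\theta(x)$ whenever $e_i(x)\neq0$. We abbreviate $\{x\mid\theta(x)\le b\}$ to $\{\theta\le b\}$.

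\begin{lemma}\label{lem:D}
  For any key map $\theta$, we have $\Dem_i\{\theta\le b\}=\{\theta\le\tau_ib\}$.
\end{lemma}

\begin{proof}
  The least value of $\theta$ on the $i$-string of $x$ is $\sigma_i\theta(x)$, attained at the head. So $x$ belongs to the left side if and only if $\sigma_i\theta(x)\le b$. Now apply Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Parking on a circle}
\label{sec:park}

Let $A,S\subseteq[n]$ with $|S|\le|A|$. Put a parking spot at each element of $A$ and a car at each element of $S$. One at a time, the cars drive in the direction $1\to2\to\cdots\to n\to1$, and each takes the first free spot at or after its starting point. Let $A\park S$ be the set of spots taken.

This set does not depend on the order of the cars. Indeed, if two successive cars have different first free spots, then each takes its own. Otherwise they take their common first free spot and the next free one, in either order. It follows that $S\subseteq S'$ implies $A\park S\subseteq A\park S'$.

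\begin{definition}[\cite{FM07}]
  The \newword{type} of $C\in\B^\mu$ is the composition $\Theta(C)$ whose columns are the nested sets
  \[ \Theta_j(C)=C_1\park\big(C_2\park\cdots\park(C_{j-1}\park C_j)\cdots\big),\qquad 1\le j\le m . \]
\end{definition}

For example, if $n=4$ and $C=(\{3,4\},\{2,3\},\{4\})$, then $\Theta_1(C)=\Theta_2(C)=\{3,4\}$ and $\Theta_3(C)=\{3\}$. Thus $\Theta(C)=(0,0,3,2)$.

\begin{lemma}\label{lem:park}
  Let $1\le i<n$.
  \begin{enumerate}
  \item If $i\notin A$, then $A\park S=A\park\sigma_iS$.
  \item If $A\cap\{i,i+1\}\ne\{i\}$, then $\sigma_i(A\park S)=\sigma_iA\park\sigma_iS$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), a car starting at $i$ might as well start at $i+1$.

  For (2), compute both $A\park S$ and $\sigma_iA\park\sigma_iS$ by letting the cars at $i$ and $i+1$, if present, go first and in that order. Then no car leaves the block $\{i,i+1\}$ while the block has a free spot. Indeed, this could happen only if the sole car starting in the block were at $i+1$ and the sole spot in it were at $i$. The hypothesis excludes this in the first process, and sorting $S$ excludes it in the second. So in both processes the block acts as a single site, with the same numbers of cars and spots. Hence the two results agree outside the block.

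  It remains to see that if the second process fills $i+1$, then it fills $i$. In that case $i+1\in\sigma_iA$, so $i\in\sigma_iA$. The car that takes $i+1$ either passed $i$, or started at $i+1$ and so followed a car starting at $i$. Either way, $i$ is taken.
\end{proof}

\begin{proposition}\label{prop:type}
  The type $\Theta$ is a key map on $\B^\mu$.
\end{proposition}

\begin{proof}
  Since $\sigma_i$ acts column by column, it suffices to show that each $\Theta_j$ is a key map. Write $C=(A,x)$ with $x\in\B^{(\mu_2,\ldots,\mu_m)}$. Then $\Theta_j(A,x)=A\park S(x)$, where $S=\Theta_{j-1}$ if $j>1$, and $S$ is the constant map with value $[\mu_1]$ if $j=1$. By induction on $j$, the map $S$ is a key map. Let $x_0,\ldots,x_l$ be an $i$-string.

  If $A$ contains both or neither of $i,i+1$, then $(A,x_0),\ldots,(A,x_l)$ is an $i$-string. Definition~\ref{def:key} holds on it by Lemma~\ref{lem:park}(2).

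  Otherwise, let $A$ contain $i$ but not $i+1$, and set $A'=s_i\cdot A$. The bracket rule gives the two strings
  \[ (A,x_1),\ldots,(A,x_l)\qquad\text{and}\qquad(A,x_0),(A',x_0),\ldots,(A',x_l), \]
  the first being absent if $l=0$. On the first, $\Theta_j$ is constant, and its value omits $i+1$ and so is fixed by $\sigma_i$. On the second, $A'\park S(x_h)=A'\park S(x_0)$ by Lemma~\ref{lem:park}(1), and $\sigma_i(A'\park S(x_h))=A\park S(x_0)$ by Lemma~\ref{lem:park}(2).
\end{proof}

\subsection{Sublevel sets}
\label{sec:sublevel}

We first recover the usual key as a special case of the type. For each rearrangement $a$ of a partition $\nu$, let $u_a=(a^{(1)},\ldots,a^{(\nu_1)})$. Its sets are nested, so $\Theta(u_a)=\wt(u_a)=a$. By the bracket rule,
\begin{equation}\label{e:extremal}
  \text{if $a_i\ge a_{i+1}$, then $u_a$ is the head and $u_{s_i\cdot a}$ is the last element of one $i$-string.}
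\end{equation}
Hence all the $u_a$ lie in one component, with highest weight element $u_\nu$ and lowest weight element $u_{\rev(\nu)}$, where $\rev(\nu)$ is the reverse of $\nu$. We identify $\B(\nu)$ with this component, and write $\iota$ for the key map on $\B(\nu)$ obtained by restricting $\Theta$.

\begin{proposition}\label{prop:standard}
  We have $\B_a=\{\iota\le a\}$ for every rearrangement $a$ of $\nu$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:D}, it suffices to show that $\{\iota\le\nu\}=\{u_\nu\}$. Any $x\ne u_\nu$ can be raised to some nonzero $f_i(u_\nu)$. Then $\iota(x)\ge\iota(f_i(u_\nu))=\iota(u_{s_i\cdot\nu})=s_i\cdot\nu>\nu$, by \eqref{e:extremal}.
\end{proof}

We now come to the main step.

\begin{theorem}\label{thm:criterion}
  Let $\theta$ be a key map on $\B(\nu)$, and let $z$ be the lowest weight element. Let $\lambda=\sort(\theta(z))$, and let $v$ be the shortest permutation with $v\cdot\theta(z)=\lambda$. Given a rearrangement $b$ of $\lambda$, choose any word $\bw$ with $b=\tau_{\bw}\lambda$. Then
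  \[ \{\theta\le b\}=\B_a,\qquad\text{where}\quad a=\tau_{\bw}\big(v\cdot\wt(z)\big). \]
\end{theorem}

\begin{proof}
  Set $\alpha=\theta(z)$ and $\gamma=\wt(z)=\iota(z)=\rev(\nu)$. If $\gamma_k=\gamma_{k+1}$, then $z$ is the head of its $k$-string by \eqref{e:extremal}, and so $\alpha_k\ge\alpha_{k+1}$. Thus Lemma~\ref{lem:sort} applies to $\alpha$ and $\gamma$.

  Any $x\in\B(\nu)$ is reached from $z$ by raising operators. A step $e_i$ applies $\sigma_i$ to the value of every key map if it arrives at the head of an $i$-string, and changes no such value otherwise. Hence there is a single word $\bd$ with
  \[ \theta(x)=\sigma_{\bd}\,\alpha\qquad\text{and}\qquad\iota(x)=\sigma_{\bd}\,\gamma . \]
  Lemma~\ref{lem:sort} now gives $\{\theta\le\lambda\}=\{\iota\le v\cdot\gamma\}$. Apply $\Dem_{\bw}$ to both sides. By Lemma~\ref{lem:D} and Proposition~\ref{prop:standard}, we obtain $\{\theta\le b\}=\{\iota\le a\}=\B_a$.
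\end{proof}

%
\section{Demazure crystal on key tabloids}
%

Let $\mu$ be the conjugate of $\sort(b)$. For $T\in\SSKD(b)$, let $\col(T)\in\B^\mu$ list the sets of entries in columns $1,2,\ldots$ of $T$. This map preserves weights, and we set $\col(0)=0$. In \S\ref{sec:operators}, we show that $\col$ intertwines the raising operators. In \S\ref{sec:image}, we determine its image, and in \S\ref{sec:property}, we deduce the Demazure property.

\subsection{Crystal operators on key tabloids}
\label{sec:operators}

Fix $1\le i<n$. An entry $i$ or $i+1$ of $T$ is \newword{unpaired} if it gives an unmatched bracket of $\col(T)$.

\begin{definition}[\cite{AG21}]\label{def:raise}
  Set $e_i(T)=0$ if no $i+1$ is unpaired. Otherwise, let $(r,c)$ be the cell of the rightmost unpaired $i+1$. To form $e_i(T)$, replace this entry by $i$. Exchange $i$ and $i+1$ in columns $c-1,c-2,\ldots$ for as long as they have $i+1$ in row $r$ and $i$ above it. Do the same in columns $c+1,c+2,\ldots$ for as long as they have $i+1$ in row $r$ and $i$ below it.
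\end{definition}

Call a cell \newword{active} if its entry is $i$ or $i+1$. List the active cells in increasing order, and cut the list between any two successive cells that do not attack. We call the pieces \newword{chains}. Entries alternate along a chain. Three mutually attacking cells cannot all be active, so two active cells attack exactly when they are successive in a chain. The first chain begins with the basement cells $i$ and $i+1$.

We use two observations, both immediate from the definitions. The second holds for any filling with distinct entries in attacking cells.
\begin{itemize}
\item[(A)] An attacking pair $p<p'$ lies in at most one triple. This is $(p,p',p+n)$ if $\leg(p')<\leg(p)$, and $(p'-n,p,p')$ otherwise. It exists whenever $p'$ is not in the basement.
\item[(B)] A triple with three active cells is not a co-inversion. A triple with exactly two is a co-inversion if and only if these two cells either attack and read $i+1,i$, or have the form $p,p+n$ and read $i,i+1$.
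\end{itemize}

\begin{lemma}\label{lem:chain}
  Suppose a chain $p_1<\cdots<p_l$ of a tabloid begins with the entry $i+1$ or ends with the entry $i$. Then $l$ is odd, and $(p_1,p_2,p_3),(p_3,p_4,p_5),\ldots,(p_{l-2},p_{l-1},p_l)$ are triples.
\end{lemma}

\begin{proof}
  A successive pair reading $i+1,i$ is not contained in the basement, so it lies in a triple by (A). By (B), this triple consists of three successive cells of the chain. By (A), two such triples share at most one cell.

  Suppose $T(p_1)=i+1$. If $p_2$ exists, then the triple of $(p_1,p_2)$ must be $(p_1,p_2,p_3)$. If $p_4$ exists, then the triple of $(p_3,p_4)$ must be $(p_3,p_4,p_5)$, and so on. If $T(p_l)=i$, argue in the same way from the other end.
\end{proof}

So there are three kinds of chains. An \newword{opening} chain begins and ends with $i$, a \newword{closing} chain begins and ends with $i+1$, and a \newword{neutral} chain begins with $i$ and ends with $i+1$. We match the opening and closing chains as brackets. To \newword{flip} a chain is to exchange $i$ and $i+1$ on its cells.

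\begin{lemma}\label{lem:flip}
  Let $\Gamma$ be the last unmatched closing chain or the first unmatched opening chain of $T\in\SSKD(b)$. If $\Gamma$ avoids the basement, then flipping it gives $T'\in\SSKD(b)$ with $\maj(T')=\maj(T)$.
\end{lemma}

\begin{proof}
  The filling $T'$ has distinct entries in attacking cells. It has the same chains as $T$, and $\Gamma$ is still unmatched.

  Suppose cells $p,p+n$ read $i,i+1$ in either filling. No cell between them is active, since it would attack both. So $p$ ends an opening chain, and $p+n$ begins the next chain, which is closing. These two chains are matched, so neither is $\Gamma$. Thus $T$ and $T'$ have the same such pairs.

  Since $i$ and $i+1$ compare alike with every other entry, it follows that $\maj(T')=\maj(T)$. For the same reason and by (B), a co-inversion of $T'$ must have exactly two active cells, and these must be successive in $\Gamma$. But by Lemma~\ref{lem:chain} and (A), the only triple containing such a pair has three active cells.
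\end{proof}

\begin{proposition}\label{prop:operators}
  Let $T\in\SSKD(b)$.
  \begin{enumerate}
  \item If $T$ has no unmatched closing chain, then $e_i(T)=0$. Otherwise $e_i$ flips the last one, and $e_i(T)$ is an element of $\SSKD(b)$ that has the same major index as $T$ and determines $T$. In both cases, $\col(e_i(T))=e_i(\col(T))$.
  \item If $b_i\le b_{i+1}$ and $f_i(\col(T))\ne0$, then $f_i(\col(T))\in\col(\SSKD(b))$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The brackets of $\col(T)$ come from the active cells that remain when we discard the columns with two active cells. Each discarded pair is successive in a chain. So what remains of a neutral chain reads $i,i+1,\ldots,i,i+1$, and is matched within itself.

  In an opening or closing chain $p_1<\cdots<p_{2h+1}$, the cells $p_1,p_3,\ldots,p_{2h+1}$ are adjacent cells of one row $r$, by Lemma~\ref{lem:chain}. The other $h$ cells have equal entries, so they occupy all but one of the same $h+1$ columns. Call that column $c$. Since the cells interlace, those to the left of column $c$ lie above row $r$, and those to the right lie below it. The chain therefore contributes one bracket, of its own kind, at $(r,c)$, and flipping it changes only the $c$th column set.

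  Hence unmatched chains correspond to unmatched brackets of $\col(T)$. The cells changed in Definition~\ref{def:raise} are joined to $(r,c)$ by attacking pairs, so they lie in its chain, and by the previous paragraph they exhaust that chain. A closing chain avoids the basement, so Lemma~\ref{lem:flip} applies. We recover $T$ by flipping the first unmatched opening chain of $e_i(T)$. This proves (1).

  If the first chain were opening, then $(i,i+1,i+n)$ would be a triple by Lemma~\ref{lem:chain}, which forces $b_{i+1}<b_i$. So in (2), the first unmatched opening chain avoids the basement, and we may flip it by Lemma~\ref{lem:flip}.
\end{proof}

\begin{example}
  Let $b=(0,3,0,2)$, and let $T$ have entries $2,2,1$ in row $2$ and $1,3$ in row $4$. For $i=1$, the chains are $(1,2)$, $(6,8,10)$ and $(14)$, which are neutral, closing and opening, respectively. Flipping the second gives $e_1(T)$, with rows $1,1,1$ and $2,3$.
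\end{example}

\subsection{Column sets of key tabloids}
\label{sec:image}

We now identify the tabloids of shape $b$ with a sublevel set of the type.

\begin{theorem}\label{thm:image}
  The map $\col$ is a bijection from $\SSKD(b)$ to $\{\Theta\le b\}\subseteq\B^\mu$.
\end{theorem}

\begin{proof}
  We induct on $\sum_r b_r$ and then on $\sum_r rb_r$. The case $b=0$ is trivial.
  \smallskip

  \emph{Case 1: $b_i=0<b_{i+1}$ for some $i$.} Let $b'=s_i\cdot b$. Moving the cells of row $i$ outside the basement up to row $i+1$ changes neither the order nor the legs of the cells outside the basement. By \eqref{e:basement}, it identifies $\SSKD(b')$ with the set of $T\in\SSKD(b)$ such that $T(i+1,1)\ne i+1$, and it preserves $\col$.

  This set contains every $T$ with $e_i(T)=0$. Indeed, suppose $T(i+1,1)=i+1$. By \eqref{e:basement}, no lower cell of column $1$ is active, since row $i$ is empty. So the two active basement cells form a neutral chain, and the cell $(i+1,1)$ begins an unmatched closing chain. Hence $e_i(T)\ne0$.

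  By Lemma~\ref{lem:D}, we have $\{\Theta\le b\}=\Dem_i\{\Theta\le b'\}$. Given $T\in\SSKD(b)$, apply $e_i$ as often as possible to reach $T_0\in\SSKD(b')$. By Proposition~\ref{prop:operators}(1), $\col(T_0)$ is the head of the $i$-string of $\col(T)$. By induction, $\Theta(\col(T_0))\le b'$, and so $\Theta(\col(T))\le b$. Moreover, $\col(T)$ determines both $\col(T_0)$ and the number of steps taken. It therefore determines $T_0$ by induction, and then $T$ by Proposition~\ref{prop:operators}(1).

  Conversely, each element of $\{\Theta\le b\}$ arises by applying a power of $f_i$ to an element of $\{\Theta\le b'\}=\col(\SSKD(b'))$. It lies in the image by Proposition~\ref{prop:operators}(2).
  \smallskip

  \emph{Case 2: $b=(b_1,\ldots,b_k,0,\ldots,0)$ with $b_1,\ldots,b_k>0$.} Let $b'=(0^{n-k},b_1-1,\ldots,b_k-1)$, and let $\rho$ be the rotation $r\mapsto r-k \pmod n$ of $[n]$. For $C\in\B^\mu$, write $C'=(\rho C_2,\ldots,\rho C_m)$.

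  By \eqref{e:basement}, every $T\in\SSKD(b)$ has $T(r,1)=r$ for $r\le k$. Delete the cells $1,\ldots,k$, and set $T'(p-k)=\rho(T(p))$ for the other cells $p$. Then $T'$ is a filling of $b'$, with the correct basement. The shift preserves legs, attacking pairs and triples, and $\rho$ preserves cyclic order. The deleted cells impose no further conditions. Indeed, they attack only cells $p\le n+k$, where $T(p)\equiv p\pmod n$, and any triple containing one of them has equal first and last entries. Thus $T\mapsto T'$ is a bijection from $\SSKD(b)$ to $\SSKD(b')$, and $\col(T')=\col(T)'$. By induction, it remains to show that
  \begin{equation}\label{e:rotate}
    \Theta(C)\le b\quad\Longleftrightarrow\quad C_1=[k]\ \text{ and }\ \Theta(C')\le b' .
  \end{equation}

  The condition $\Theta_1(C)\le b^{(1)}$ says that $C_1=[k]$. Assume this, and set $A=\rho[k]=\{n-k+1,\ldots,n\}$. Parking commutes with rotation, so $\rho\,\Theta_{j+1}(C)=A\park S$, where $S=\Theta_j(C')$. Also $\rho\,b^{(j+1)}=R$, where $R=(b')^{(j)}\subseteq A$. Since $\rho$ is increasing on $[k]$, the condition $\Theta_{j+1}(C)\le b^{(j+1)}$ is equivalent to $A\park S\le R$. Park the cars $r_1<r_2<\cdots$ of $S$ in this order. The $h$th car takes the spot $\max(r_h,n-k+h)$, and the $h$th smallest element of $R$ is at least $n-k+h$. So $A\park S\le R$ if and only if $S\le R$, which proves \eqref{e:rotate}.
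\end{proof}

\subsection{Demazure property}
\label{sec:property}

Fix a word $\bw$ with $b=\tau_{\bw}\,\sort(b)$. For $T\in\SSKD(b)$, let $z$ be the lowest weight element of the component of $\B^\mu$ that contains $\col(T)$. Let $v$ be the shortest permutation with $v\cdot\Theta(z)=\sort(b)$, and define
\begin{equation}\label{e:a}
  a(T)=\tau_{\bw}\big(v\cdot\wt(z)\big).
\end{equation}

\begin{theorem}\label{thm:main}
  In the graph defined on $\SSKD(b)$ by the raising operators, $\col$ maps the connected component of $T$ isomorphically onto a copy of the Demazure crystal $\B_{a(T)}$ inside $\B^\mu$. The major index is constant on this component.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:operators}(1) and Theorem~\ref{thm:image}, $\col$ is a weight-preserving isomorphism from this graph onto the subgraph of $\B^\mu$ induced on $\{\Theta\le b\}$, and $\maj$ is constant along edges. By Proposition~\ref{prop:type} and Theorem~\ref{thm:criterion}, the set $\{\Theta\le b\}$ meets the component of $\B^\mu$ containing $\col(T)$ in $\B_{a(T)}$. This is connected, because it is closed under the raising operators.
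\end{proof}

%
\section{Combinatorial formulas}
%

In \S\ref{sec:Z}, we check that the algorithm $Z$ of Assaf and Gonz\'alez finds the composition indexing a Demazure crystal. In \S\ref{sec:expansion}, we deduce their formula and compute an example.

\subsection{Demazure lowest weights}
\label{sec:Z}

For $x\in\B_a$ and $i\le j$, form $F_{[i,j]}(x)$ by applying $f_j$ as often as possible within $\B_a$, then $f_{j-1}$, and so on down to $f_i$. We say $F_{[i,j]}$ is \newword{faithful} at $x$ if each of these operators is applied at least once.

\begin{definition}[\cite{AG21}]
  Start at the highest weight element $u$ of $\B_a$. While some $F_{[i,j]}$ is faithful, apply the faithful one with $i$ least and, subject to this, with $j$ greatest. The final element is $Z(u)$.
\end{definition}

\begin{proposition}\label{prop:Z}
  In $\B_a$, the element $Z(u)$ has weight $a$.
\end{proposition}

\begin{proof}
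  Let $g\le a$, and let $g'$ be obtained from $g$ by removing the part $g_{j+1}$ and inserting it in position $i$. By \eqref{e:extremal} and Proposition~\ref{prop:standard}, $F_{[i,j]}$ is faithful at $u_g$ if and only if $g_{j+1}<g_i,\ldots,g_j$ and $g'\le a$. In that case it yields $u_{g'}$. In particular, the algorithm stops if it reaches $u_a$.

  Let $a\langle k\rangle\le a$ be obtained from $a$ by sorting the parts after the $k$th into decreasing order. The algorithm starts at $u_{a\langle0\rangle}$. Suppose it is at $u_g$, where $g=a\langle k-1\rangle\ne a$, and take $k$ maximal, so that $g_k>a_k$. For a faithful step, $g'$ is lexicographically at least $a$. This forces $i\ge k$, and $g_{j+1}\ge a_k$ if $i=k$. Since also $g_j>g_{j+1}$, when $i=k$ the position $j+1$ is at most the first position after $k$ at which $g$ has the part $a_k$. That choice of $j$ is faithful and gives $g'=a\langle k\rangle$. So the algorithm moves to $u_{a\langle k\rangle}$, and it eventually reaches $u_a$.
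\end{proof}

\subsection{Explicit Demazure expansions}
\label{sec:expansion}

The following completes the proof of the theorem of Assaf and Gonz\'alez.

\begin{corollary}\label{cor:formula}
  For compositions $a$ and $b$, we have
  \[ K_{a,b}(q)=\sum_{\substack{T\in\SSKD(b)\ \text{highest weight}\\ \wt(Z(T))=a}}q^{\maj(T)} . \]
  Moreover, $\wt(Z(T))$ is the composition $a(T)$ given by \eqref{e:a}.
\end{corollary}

\begin{proof}
  Group the terms in Theorem~\ref{thm:HHL} by components. By Theorems~\ref{thm:main} and~\ref{thm:Kas}, each component has one highest weight element $T$ and contributes $q^{\maj(T)}\key_{a(T)}$. By Proposition~\ref{prop:Z}, $a(T)=\wt(Z(T))$.
\end{proof}

To evaluate \eqref{e:a}, one finds $z$ by applying lowering operators to $\col(T)$ in any order. Then $v\cdot\wt(z)$ lists the parts $\wt(z)_r$ in decreasing order of $\Theta(z)_r$, with ties read from left to right.

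\begin{example}
  Let $b=(0,3,0,2)=\tau_1\tau_3\tau_2(3,2,0,0)$. There are six highest weight tabloids. Writing sets and compositions as words, we have the following data.
  \[
  \begin{array}{c|c|c|c|c|c|c}
    \col(T) & \maj(T) & z & \wt(z) & \Theta(z) & v\cdot\wt(z) & a(T)\\ \hline
    (12,12,1) & 0 & (34,34,4) & 0023 & 0023 & 3200 & 0302\\
    (12,13,1) & 1 & (24,34,4) & 0113 & 0203 & 3101 & 0311\\
    (12,12,3) & 1 & (34,23,4) & 0122 & 0032 & 2201 & 0212\\
    (12,13,2) & 2 & (23,34,4) & 0122 & 0320 & 1202 & 0122\\
    (12,13,4) & 2 & (14,23,4) & 1112 & 2003 & 2111 & 1211\\
    (12,34,1) & 3 & (12,34,4) & 1112 & 3200 & 1112 & 1112
  \end{array}
  \]
  Therefore, in agreement with the computation in \cite{AG21}(\S6.2),
  \[ E_{0302}(X_4;q,0)=\key_{0302}+q\,\key_{0311}+q\,\key_{0212}+q^2\key_{0122}+q^2\key_{1211}+q^3\key_{1112} . \]
\end{example}

\subsection{Concluding remarks}

A weakly increasing composition $b$ is the greatest element of its orbit. In this case, Theorem~\ref{thm:image} identifies $\SSKD(b)$ with all of $\B^\mu$, so every component is a full normal crystal. This is the crystal-theoretic fact behind the formula for Kostka--Foulkes polynomials in \cite{AG21}(\S6.1).

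Theorem~\ref{thm:criterion} also shows that $\iota(x)$ determines the set of all $b$ with $\theta(x)\le b$, and hence determines $\theta(x)$. So every key map is constant on the fibers of $\iota$, which are the Demazure atoms. For the type, this recovers the result of \cite{MNS26} mentioned in the introduction.

\end{document}
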